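\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\numberwithin{theo}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}_0}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title{The law of the local time of random walks indexed by critical trees in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact asymptotics of the law of the local time of a critical branching random walk in $\Z^4$, the critical dimension. For simple random walk steps and an offspring law with variance $\sigma^2$ and an exponential moment, the probability of exactly $n$ visits to the starting point is equivalent to $Cn^{5/4}\exp(-\pi\sqrt{2n}/\sigma)$. We first use the fact that these visits form a new Galton--Watson tree to reduce the problem to a semilinear equation on the lattice. We then construct complex solutions of this equation and compute an exponentially small Wronskian between them. Finally, we obtain equivalents for a distant starting point, on both sides of a phase transition. These results sharpen the estimates of Angel, Hutchcroft and J\'arai, which give the order of magnitude of the exponent.
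\end{abstract}

\tableofcontents

\section{Introduction}

The number of visits of a transient random walk to its starting point has a geometric law. Indeed, the walk starts afresh at each return, so that the visits are arranged along a line which is cut at the first failure of a sequence of independent trials. The law of this local time is therefore explicit, and depends on the walk only through its return probability. We refer to \cite{LL} for background.

The present work deals with the same question when time is replaced by a critical Galton--Watson tree. Each individual is displaced from its parent by an independent step in $\Z^d$, and the \textit{local time} $L$ is the number of individuals located at the origin. We write $\Pb_x$ for the law of this branching random walk when the ancestor is at $x$. For simple random walk steps and offspring laws with an exponential moment, Angel, Hutchcroft and J\'arai \cite{AHJ} proved that $\Pb_0(L\geq n)$ is of order $n^{-2/(4-d)}$ when $d\leq3$, that it decays exponentially when $d\geq5$, and that
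\begin{equation}\label{eq:AHJ}
e^{-c_1\sqrt n}\leq\Pb_0(L\geq n)\leq e^{-c_2\sqrt n}\qquad\text{when }d=4,
\end{equation}
for large $n$ and some positive constants $c_1,c_2$. They also showed that, for $d=4$ and a starting point $x$, the exponent is of order $\min(\sqrt n,n/\log|x|)$. These bounds leave open the exact decay in the critical dimension. We solve the following two problems:
\begin{enumerate}
\item Finding an asymptotic equivalent of $\Pb_0(L=n)$ in dimension four;
\item Finding an equivalent of $\Pb_x(L=n)$ when $\log|x|$ is of order $\sqrt n$, which is the scale where the two terms of the minimum compete.
\end{enumerate}

Let us describe the results. The steps may follow any symmetric irreducible law with finite support. If $\Gamma$ is their covariance matrix and $\sigma^2$ is the offspring variance, we set
\[
\kappa:=\frac{2\pi^2\sqrt{\det\Gamma}}{\sigma^2},\qquad |x|:=(x\cdot\Gamma^{-1}x)^{1/2}.
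\]
For simple random walk, $\kappa=\pi^2/(8\sigma^2)$. Our first main result [Theorem \ref{theo:origin}] states that, for positive constants $C_*$ and $C_*'$,
\begin{enumerate}
\item[(i)] $\Pb_0(L=n)\sim C_*\,n^{5/4}\exp(-4\sqrt{\kappa n})$;
\item[(ii)] $\Pb_0(L\geq n)\sim C_*'\,n^{7/4}\exp(-4\sqrt{\kappa n})$.
\end{enumerate}
In the second one [Theorem \ref{theo:far}], the starting point moves away in such a way that $\beta_n:=2\kappa n/(\log|x|)^2$ converges to some $\beta\in(0,\infty)$. There are two regimes:
\begin{enumerate}
\item[(i')] If $\beta>2$, then $\Pb_x(L=n)\sim(1-\sqrt{2/\beta}\,)^2\,\Pb_0(L=n)$;
\item[(ii')] If $\beta<2$, then $\Pb_x(L=n)\sim\Theta(\beta)\,n^{-1}(\log|x|)^{\beta_n}|x|^{-2-\beta_n}$, with $\Theta$ positive and analytic.
\end{enumerate}
We do not treat the value $\beta=2$, and we have no closed form for $C_*$ or $\Theta$.

The exponent in (i) has a heuristic explanation, which plays no role in the proofs. Reaching distance $e^a$ has probability about $e^{-2a}$, and a population at this distance produces a local time which is roughly exponential with rate $2\kappa/a$. The product $e^{-2a-2\kappa n/a}$ is largest at $a=\sqrt{\kappa n}$.

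Our starting point is the idea behind the work of Riera and Rosales-Ortiz \cite{RR}, which extends \cite{BLL,LG}. They show that the points of a L\'evy tree where a tree-indexed Markov process takes a given value encode a new L\'evy tree. The branching mechanism of the new tree is read from a semilinear equation posed outside the given value, and its inverse gives the Laplace transform of the total local time. Their theorems concern a recurrent point of a continuous motion, so they do not apply here. We use the discrete form of the idea, which is elementary. It continues the generating function of $L$ across the unit circle away from $1$. Near $1$, it reduces the problem to the relation between the value at the origin of a solution of a semilinear equation and its flux.

The difficulty is that \eqref{eq:AHJ} comes from a singularity at $1$ which is smaller than every power. We continue the generating function to two regions, lying above and below the real axis and tangent to it. The gap between them is filled with solutions of an equation having a source term far from the origin. Stokes' formula turns Cauchy's integral into the integral of a two-form over the gap, and Green's identity moves the computation of this form to the location of the source. There the lattice is no longer felt, and the answer is a nonzero constant attached to an ordinary differential equation.

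We end with some related works. The range and the hitting probabilities in dimension four were studied by Le Gall and Lin \cite{LGL} and Zhu \cite{Zhu}, and the time spent in a ball by Asselah and Schapira \cite{AS}. The closest work is that of Berestycki, Hutchcroft and Jego \cite{BHJ}. For critical branching Brownian motion in $\mathbb R^4$, they determine the exponent governing the probability that a small ball is hit by exceptionally many pioneers. They discover a transition at thickness $2$, transfer some of their results to branching random walks by a coupling, and show that the expansion of the hitting probability diverges in dimension four. The exponential orders and the location of the transition in our theorems are the lattice counterparts of their findings. What is new is the asymptotic equivalents; to our knowledge none was available in these regimes, for either model.

Several of our tools have classical origins. Section \ref{sec:radial} is a special case of the theory of saddle-node singularities \cite{MR}. Exponentially small quantities are measured by a Wronskian in the study of the splitting of separatrices \cite{GL}, and non-holomorphic extensions are used for asymptotics in \cite{MM}. The singularity that we compute is an analogue of the renormalons of quantum field theory \cite{Ben}.

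\medskip
\textit{Plan of the paper.} Section \ref{sec:prelim} introduces the model and the tree of visits. Section \ref{sec:radial} studies the radial form of the equation in the continuum. Section \ref{sec:lattice} turns radial profiles into solutions on the lattice. The two theorems are stated and proved in Section \ref{sec:law}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random walks indexed by critical trees}

We work throughout in $\Z^4$, under the following assumptions:
\begin{itemize}
\item (A1) The offspring law has mean $1$ and variance $\sigma^2>0$;
\item (A2) Its generating function $f$ has radius of convergence larger than $1$;
\item (A3) The step law is symmetric, and its support is finite and generates $\Z^4$.
\end{itemize}
In particular, the genealogical tree is a.s.\ finite and $f(0)>0$. We write $P$ for the transition operator of the walk, $\one$ for the indicator function of the origin, and $\br x:=\max(|x|,1)$. The letters $c,C$ denote positive constants which may change from line to line.

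The Green function $G$ is even and positive, and satisfies $(I-P)G=\one$ and $\E_x[L]=G(x)$. By \cite[Theorem 4.3.1]{LL},
\begin{equation}\label{eq:green}
G(x)=\frac{1}{\kappa\sigma^2|x|^2}+O(|x|^{-4}).
\end{equation}
We also note that $\int_{\mathbb R^4}h(|x|)\,\dd x=\kappa\sigma^2\int_0^\infty h(r)r^3\,\dd r$.

\subsection{The tree of visits to the origin}

Let $N$ be the number of individuals, other than the ancestor, which are located at $0$ and whose ancestral line avoids $0$ strictly between its two ends. For $|s|,|z|\leq1$, set
\[
\phi_x(s):=\E_x[s^L],\qquad F_x(z):=\E_x[z^N].
\]
The individuals counted by $N$ start independent copies of the process under $\Pb_0$. Hence, under $\Pb_0$, the visits to the origin form a Galton--Watson tree with offspring variable $N$ and total size $L$. This gives
\begin{equation}\label{eq:subord}
\phi_0(s)=sF_0(\phi_0(s)),\qquad \phi_x(s)=F_x(\phi_0(s))\quad\text{for }x\neq0.
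\end{equation}
By the many-to-one formula, $m:=\E_0[N]$ is the return probability of the walk, so that $m<1$.

\begin{lem}\label{lem:circle}
There is an open set $\mathcal O$ containing $\{|s|\leq1\}\setminus\{1\}$ to which every $\phi_x$ extends holomorphically, with $|\phi_x|\leq1$.
\end{lem}
\begin{proof}
Since $f(0)>0$ and the steps are symmetric, both $\Pb_0(L=1)$ and $\Pb_0(L=2)$ are positive. So if $|s_0|=1$ and $s_0\neq1$, the point $z_0:=\phi_0(s_0)$ lies in the open unit disk. There $F_0$ is holomorphic and $|s_0F_0'(z_0)|\leq m<1$. By the implicit function theorem, the equation $z=sF_0(z)$ has a unique solution near $z_0$ for $s$ near $s_0$, and this solution is holomorphic in $s$ and of modulus less than $1$. By continuity it extends $\phi_0$. The second identity in \eqref{eq:subord} then extends $\phi_x$.
\end{proof}

\noindent\textbf{The semilinear equation.} Let $\Psi$ be the holomorphic function defined near $0$ by $\Psi(0)=0$ and $f(1+y-\Psi(y))=1+y$. Then $\Psi(y)=\frac{\sigma^2}2y^2+O(y^3)$. We shall study the small solutions $(u,\mu)$ of
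\begin{equation}\label{eq:E}
(I-P)u=\Psi(u)+\mu\one\qquad\text{on }\Z^4.
\end{equation}
The number $\mu$ is the flux at the origin. For $(y,\mu)$ near $(0,0)$, set
\[
\Lambda(y,\mu):=\log\frac{1+y}{f(1+y-\Psi(y)-\mu)}.
\]
This function is holomorphic, has real Taylor coefficients, and satisfies $\Lambda(y,0)=0$ and $\partial_\mu\Lambda(0,0)=1$.

\begin{lem}\label{lem:ident}
Let $(u,\mu)$ be a real solution of \eqref{eq:E} with $\sup|u|$ and $|\mu|$ small enough. If $u\leq0$ and $\lambda:=\Lambda(u(0),\mu)\leq0$, then $\phi_x(e^\lambda)=1+u(x)$ for every $x$.
\end{lem}
\begin{proof}
Set $z:=1+u(0)$. For $x\neq0$, equation \eqref{eq:E} reads $1+u(x)=f(1+Pu(x))$. Iterate this $j$ times, freezing the individuals when they hit $0$. We find that $1+u(x)$ is the expectation under $\Pb_x$ of the product of $1+u$ over the frozen individuals and the remaining individuals of generation $j$. The factors lie in $[0,1]$ and the tree is finite. Letting $j\to\infty$, we get $1+u(x)=F_x(z)$.

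It follows that $F_0(z)=f(1+Pu(0))$. Since $Pu(0)=u(0)-\Psi(u(0))-\mu$, this means that $z=e^\lambda F_0(z)$. As $e^\lambda F_0$ is a contraction of $[0,1]$, we obtain $z=\phi_0(e^\lambda)$, and we conclude by \eqref{eq:subord}.
\end{proof}

\section{The radial equation}\label{sec:radial}

At large distances, \eqref{eq:E} is close to $-\sum\Gamma_{ij}\partial_i\partial_ju=\sigma^2u^2$. For a function of the form $u(x)=V(\log|x|)/(\sigma^2|x|^2)$, the latter equation becomes
\begin{equation}\label{eq:ode}
V''-2V'+V^2=0.
\end{equation}
In this section we construct a decaying solution of \eqref{eq:ode} in the complex plane, and compare its two continuations around the origin. For $K>0$, set
\[
\Omega_K:=\{t\in\mathbb C:\ \Re t>K\ \text{ or }\ |\Im t|>K\}.
\]
This domain is simply connected and stable under the addition of positive reals. We write $\log$ for the principal branch of the logarithm.

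\begin{prop}\label{prop:ode}
There exist $K_0>0$, a complex number $S\neq0$, and a holomorphic solution $V$ of \eqref{eq:ode} on $\Omega_{K_0}$, real on the real axis, with the following properties.
\begin{itemize}
\item[\rm(i)] As $|t|\to\infty$, we have $-2/V(t)=t-\log t+o(1)$ and $V'(t)=\frac12V(t)^2+O(|t|^{-3})$.
\item[\rm(ii)] For every $B>K_0$, there are $M>0$ and two holomorphic solutions $V_\pm$ of \eqref{eq:ode} on $\{\Re t<-M,\ |\Im t|<B+1\}$ such that $V_\pm(t)=V(t\pm i\pi)$ when $\pm\Im t>K_0$. They satisfy {\rm(i)} with $\log(-t)$ in place of $\log t$, and
\[
\Delta(t):=V_+(t)-V_-(t)=(S+o(1))\,t^2e^{2t}\qquad\text{as }\Re t\to-\infty.
\]
\end{itemize}
\end{prop}

\begin{proof}
We look for $V=-2/\zeta$, where $\zeta=\zeta(t)$ satisfies $\zeta'=q(\zeta)$. Then $V'=\frac12V^2q$, and \eqref{eq:ode} holds as soon as
\begin{equation}\label{eq:q}
q'(\zeta)=2-\frac2{q(\zeta)}+\frac{2q(\zeta)}\zeta.
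\end{equation}
With $q=1+p$, this reads $p'=2p+R(\zeta,p)$, where $R(\zeta,p):=2(1+p)/\zeta-2p^2/(1+p)$.

\smallskip
\noindent\textit{Construction of $V$.} Consider the map
\[
p\longmapsto-\int_0^\infty\dd s\,e^{-2s}R\big(\zeta+s,p(\zeta+s)\big)
\]
on the holomorphic functions on $\Omega_K$ such that $\sup|\zeta p(\zeta)|\leq3$. We have $|\zeta|/|\zeta+s|\leq1+s/K$, $|\zeta R|\leq2+O(1/K)$ and $|\partial_pR|=O(1/K)$. So this map is a contraction for the norm $\sup|\zeta p(\zeta)|$ when $K$ is large. Its fixed point gives a solution of \eqref{eq:q}, real on the real axis, and the integral formula shows that
\begin{equation}\label{eq:qexp}
q(\zeta)=1-1/\zeta+O(|\zeta|^{-2}).
\end{equation}
Hence $1/q$ has a primitive $\mathsf t(\zeta)=\zeta+\log\zeta+O(1/|\zeta|)$ on $\Omega_K$.

Take $K_0>K+2$ large and $t\in\Omega_{K_0}$. The closed unit disk centred at $t-\log t$ lies in $\Omega_K$, and on this disk $\mathsf t(\zeta)-t=\zeta-(t-\log t)+O(|t|^{-1}\log|t|)$. By Rouch\'e's theorem, $\mathsf t(\zeta)=t$ has a unique solution $\zeta(t)$ in the disk. It is holomorphic in $t$, real for real $t$, and equal to $t-\log t+o(1)$. The function $V:=-2/\zeta(t)$ satisfies (i).

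\smallskip
\noindent\textit{The two continuations.} As long as $\widetilde p:=p+1/\zeta$ is small, it satisfies $\widetilde p\,'=O(|\widetilde p|+|\zeta|^{-2})$. Integrate \eqref{eq:q} along vertical segments of bounded length, starting from $\Im\zeta=\pm(K+1)$. By Gronwall's lemma, we obtain two holomorphic solutions $q_\pm$ on a half-strip $\{\Re\zeta<-M',\ |\Im\zeta|<B+3\}$. They agree with $q$ for $\pm\Im\zeta>K$ and still satisfy \eqref{eq:qexp}. Their difference $D:=q_+-q_-$ solves
\[
D'=\Big(\frac2{q_+q_-}+\frac2\zeta\Big)D=\Big(2+\frac6\zeta+O(|\zeta|^{-2})\Big)D.
\]
Therefore $D=(S+o(1))\zeta^6e^{2\zeta}$ for some $S$, and $S\neq0$ unless $D$ vanishes identically.

Suppose that $D\equiv0$. Then $q$ is holomorphic and bounded near infinity, so that $H(v):=\frac12v^2q(-2/v)$ is a convergent series $\sum_{k\geq2}H_kv^k$. By \eqref{eq:q} we have $2H=v^2+HH'$, that is,
\[
H_2=\frac12,\qquad H_k=\frac{k+1}4\sum_{i+j=k+1}H_iH_j\quad\text{for }k\geq3.
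\]
All the $H_k$ are thus positive and $H_k\geq\frac{k+1}8H_{k-1}$, which contradicts the convergence. So $S\neq0$.

Let $\mathsf t_\pm(\zeta)=\zeta+\log(-\zeta)+O(1/|\zeta|)$ be primitives of $1/q_\pm$. Invert them as before to get $\zeta_\pm(t)=t-\log(-t)+o(1)$, and set $V_\pm:=-2/\zeta_\pm$. Since $\mathsf t=\mathsf t_\pm\pm i\pi$ for $\pm\Im\zeta>K$, we have $V_\pm(t)=V(t\pm i\pi)$ in the stated regions. Finally,
\[
\mathsf t_-(\zeta)-\mathsf t_+(\zeta)=\int_{-\infty}^\zeta\frac{D}{q_+q_-}=\Big(\frac S2+o(1)\Big)\zeta^6e^{2\zeta}.
\]
As $\mathsf t_\pm'\to1$, this gives $\zeta_+(t)-\zeta_-(t)=(\frac S2+o(1))t^4e^{2t}$. We conclude with $\Delta=2(\zeta_+-\zeta_-)/(\zeta_+\zeta_-)$.
\end{proof}

By Cauchy's estimates, the following holds at a fixed positive distance from the boundary of the domains. The derivatives of order at least two of $V$ and $V_\pm$ are $O(|t|^{-3})$, and
\begin{equation}\label{eq:Deltader}
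\Delta^{(j)}(t)=(2^jS+o(1))\,t^2e^{2t}\qquad\text{for every }j\geq0.
\end{equation}

\section{Construction of solutions on the lattice}\label{sec:lattice}

We now associate a function on $\Z^4$ with every small radial profile. It solves \eqref{eq:E} up to an explicit source term, which vanishes when the profile solves \eq\ref{eq:ode}. Section \ref{sub:fixed} gives the construction, and Section \ref{sub:origin} studies it near the origin.

\medskip
\noindent\textbf{Framework.} We fix $\delta\in(0,1/4]$, on which the constants may depend. Let $\mathcal E_p$ be the Banach space of even functions $h:\Z^4\to\mathbb C$ with finite norm $\|h\|_p:=\sup_x\br x^p|h(x)|$. A \textit{profile} is a function $W:[0,\infty)\to\mathbb C$ of class $C^4$, and we set
\[
[W]_\eta:=\max_{0\leq j\leq4}\ \sup_{t\geq0}\ e^{-\eta t}|W^{(j)}(t)|,\qquad\eta\in[0,2].
\]
With $W$ and its derivatives evaluated at $\log\br x$, we define
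\[
U(x):=\frac{W}{\sigma^2\br x^2},\qquad J(x):=-\frac{W''-2W'+W^2}{2\sigma^2\br x^4},\qquad
\mathcal LW(x):=(I-P)U(x)+\frac{W''-2W'}{2\sigma^2\br x^4}.
\]
Both $U$ and $\mathcal LW$ are linear in $W$. Apply Taylor's formula of order four to $(I-P)U$. The odd terms vanish by symmetry, and the second order term cancels the last term of $\mathcal LW$. Hence
\begin{equation}\label{eq:UL}
\|U\|_{2-\eta}+\|\mathcal LW\|_{6-\eta}\leq C[W]_\eta.
\end{equation}

\subsection{The solution associated with a profile}\label{sub:fixed}

For a summable function $h$, set $Th(x):=\sum_y(G(x-y)-G(x))h(y)$. Then
\[
(I-P)Th=h-\Big(\sum_yh(y)\Big)\one.
\]

\begin{lem}\label{lem:T}
For $2<p<4$, the operator $T$ is bounded from $\mathcal E_{p+2}$ to $\mathcal E_p$.
\end{lem}
\begin{proof}
Let $\|h\|_{p+2}\leq1$. It suffices to consider large $r:=|x|$. For $|y|\leq r/2$, since $h$ is even, we may replace $G(x-y)$ by the average of $G(x-y)$ and $G(x+y)$. By \eqref{eq:green}, this average differs from $G(x)$ by $O(\br y^2r^{-4})$. These terms contribute $O(r^{-4}\sum_{|y|\leq r/2}\br y^{-p})=O(r^{-p})$. For $|y|>r/2$, the bound $G\leq C\br\cdot^{-2}$ shows that the sums of $G(x)\br y^{-p-2}$ and of $G(x-y)\br y^{-p-2}$ are both $O(r^{-p})$.
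\end{proof}

\begin{prop}\label{prop:lattice}
There exist $\epsilon>0$ and a holomorphic map $W\mapsto(w,\mu)$ from the ball $\{[W]_0<\epsilon\}$ to $\mathcal E_{4-\delta}\times\mathbb C$, real on real profiles, such that $u:=U+w$ satisfies
\begin{equation}\label{eq:EJ}
(I-P)u=\Psi(u)+J+\mu\one.
\end{equation}
Moreover, if dots denote derivatives in the direction of a profile $Z$ with $[Z]_0<\infty$, then
\begin{equation}\label{eq:bounds}
\|w\|_{4-\delta}+|\mu|\leq C[W]_\delta,\qquad\|\dot w\|_{2+\delta}+|\dot\mu|\leq C[Z]_{2-2\delta}.
\end{equation}
\end{prop}
\begin{proof}
Set $Q:=\Psi(U+w)-\frac{\sigma^2}2U^2-\mathcal LW$. Equation \eqref{eq:EJ} is equivalent to $(I-P)w=Q+\mu\one$, so it suffices to solve $w=TQ$ and to take $\mu:=-\sum_xQ(x)$.

We have $|Q+\mathcal LW|\leq C(|U||w|+|w|^2+|U|^3)$. On the ball $\|w\|_{4-\delta}\leq\sqrt\epsilon$, we deduce from \eqref{eq:UL} that
\[
\|Q\|_{6-\delta}\leq C\sqrt\epsilon\,\|w\|_{4-\delta}+C[W]_\delta.
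\]
Similarly, $w\mapsto Q$ is $C\sqrt\epsilon$-Lipschitz from this ball to $\mathcal E_{6-\delta}$. By Lemma \ref{lem:T}, the map $w\mapsto TQ$ is a contraction of the ball when $\epsilon$ is small. Its fixed point is a uniform limit of holomorphic functions of $W$, is real for real $W$, and satisfies the first bound in \eqref{eq:bounds}.

Differentiating, we get $\dot w=T\dot Q$ with
\[
\dot Q=\Psi'(u)\dot w+\big(\Psi'(u)-\sigma^2U\big)\dot U-\mathcal LZ.
\]
Here $\|\Psi'(u)\|_2\leq C\epsilon$ and $\|\Psi'(u)-\sigma^2U\|_{4-\delta}\leq C$. Applying \eqref{eq:UL} to $Z$ with $\eta=2-2\delta$ gives $\|\dot Q\|_{4+\delta}\leq C\epsilon\|\dot w\|_{2+\delta}+C[Z]_{2-2\delta}$. The second bound follows from Lemma \ref{lem:T}, after decreasing $\epsilon$.
\end{proof}

A profile with $[W]_0<\epsilon$ is called \textit{admissible}. Decreasing $\epsilon$ once more, we associate with it the number
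\[
\lambda:=\Lambda(u(0),\mu).
\]
By \eqref{eq:bounds}, we also have $|\dot\lambda|\leq C[Z]_{2-2\delta}$.

\subsection{Expansion at the origin}\label{sub:origin}

We write $\mathrm{id}$ for the profile $t\mapsto t$, and $O_p(\cdot)$ for a bound in the norm $\|\cdot\|_p$.

\begin{lem}\label{lem:exp}
There is a real constant $c_0$ with the following property. Consider admissible profiles $W$ and nonzero complex numbers $g\to0$ such that $[W-g-\frac12g^2\,\mathrm{id}]_\delta=O(|g|^3)$. Then
\[
\|w\|_3=O(|g|),\qquad\sup_x|u(x)-\kappa gG(x)|=O(|g|^2),\qquad\frac{2\kappa}\lambda=\frac2g+c_0+O(|g|).
\]
\end{lem}
\begin{proof}
Let $U_1$ be the function $U$ associated with the constant profile $1$, and set $w_1:=-T\mathcal L1$. By \eqref{eq:UL} and \eqref{eq:bounds}, we have $U=gU_1+O_{2-\delta}(|g|^2)$ and $w=O_{4-\delta}(|g|)$. Since
\[
Q=-\mathcal LW+\tfrac{\sigma^2}2(2Uw+w^2)+O(|u|^3)
\]
and $\delta\leq1/4$, we get $Q=-g\mathcal L1+O_5(|g|^2)$. Hence $w=gw_1+O_3(|g|^2)$. Inserting this in the last display gives
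\[
Q=-g\mathcal L1+\tfrac12g^2\big(\sigma^2(2U_1w_1+w_1^2)-\mathcal L\,\mathrm{id}\big)+O_5(|g|^3).
\]
Summing over $x$, we obtain $\mu=\mu_1g+\mu_2g^2+O(|g|^3)$ for real constants $\mu_1,\mu_2$.

As $\mathcal L1=(I-P)U_1$, the function $U_1+w_1$ solves $(I-P)(U_1+w_1)=\mu_1\one$. It tends to $0$ at infinity, so it equals $\mu_1G$ by the maximum principle. It is also equivalent to $1/(\sigma^2|x|^2)$, and \eqref{eq:green} yields $\mu_1=\kappa$. This proves the estimate on $u$. Finally, $\Lambda(y,\mu)/\mu$ is holomorphic, has real coefficients and equals $1$ at the origin. Hence $\lambda=\kappa g+\lambda_2g^2+O(|g|^3)$ with $\lambda_2$ real, and we take $c_0:=-2\lambda_2/\kappa$.
\end{proof}

The hypothesis of Lemma \ref{lem:exp} holds for admissible profiles such that
\begin{equation}\label{eq:crit}
W(0)=g+O(|g|^3),\qquad W'(0)=\tfrac12g^2+O(|g|^3),\qquad\max_{2\leq j\leq4}\ \sup_{t\leq c/|g|}|W^{(j)}(t)|=O(|g|^3).
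\end{equation}
Indeed, Taylor's formula deals with $t\leq c/|g|$, and the weight $e^{-\delta t}$ with larger values of $t$.

If $K_1$ is large and $\omega\in\Omega_{K_1}$, the profile $V(\omega+\cdot)$ is admissible and has $J=0$. We write $u_\omega$ and $\lambda(\omega)$ for the associated quantities. They are holomorphic in $\omega$.

\begin{prop}\label{prop:cont}
For $K_1$ large, we have as $|\omega|\to\infty$ in $\Omega_{K_1}$,
\begin{equation}\label{eq:lambdaomega}
-\frac{2\kappa}{\lambda(\omega)}=\omega-\log\omega-c_0+o(1),\qquad\frac{\dd}{\dd\omega}\Big(-\frac{2\kappa}{\lambda(\omega)}\Big)\longrightarrow1.
\end{equation}
Moreover, for all large real $\omega$ and all $x\in\Z^4$,
\begin{equation}\label{eq:identomega}
\phi_x(e^{\lambda(\omega)})=1+u_\omega(x).
\end{equation}
\end{prop}
\begin{proof}
By Proposition \ref{prop:ode}, condition \eqref{eq:crit} holds with $g=V(\omega)$. Lemma \ref{lem:exp} gives the first estimate, and the second follows by Cauchy's formula after increasing $K_1$.

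Let $\omega$ be real and large, so that $g<0$ and $\lambda(\omega)<0$. We have
\[
U(x)\leq-\frac{c}{\omega\,(1+\log\br x)\br x^2},\qquad|w(x)|\leq\frac C{\omega\br x^3}.
\]
Thus $u_\omega<0$ outside a finite set which does not depend on $\omega$. On this set, $u_\omega=\kappa gG+O(g^2)$ is also negative for large $\omega$. Lemma \ref{lem:ident} now gives \eqref{eq:identomega}.
\end{proof}

\section{The law of the local time}\label{sec:law}

We can now state our main results. Recall that (A1)--(A3) are in force.

\begin{theo}\label{theo:origin}
There is a constant $C_*\in(0,\infty)$ such that, as $n\to\infty$,
\[
\Pb_0(L=n)\sim C_*\,n^{5/4}e^{-4\sqrt{\kappa n}}\qquad\text{and}\qquad\Pb_0(L\geq n)\sim\frac{C_*}{2\sqrt\kappa}\,n^{7/4}e^{-4\sqrt{\kappa n}}.
\]
In terms of the constants of Proposition \ref{prop:ode} and Lemma \ref{lem:exp}, $C_*=|S|\kappa^{9/4}e^{2c_0}/(\sqrt{2\pi}\,\sigma^2)$.
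\end{theo}

\begin{theo}\label{theo:far}
There is a real analytic function $\Theta:(0,2)\to(0,\infty)$ such that the following holds. Let $x=x_n$ be such that $\beta_n:=2\kappa n/(\log|x|)^2$ converges to $\beta\in(0,\infty)$ as $n\to\infty$.
\begin{itemize}
\item[\rm(i)] If $\beta>2$, then $\Pb_x(L=n)\sim(1-\sqrt{2/\beta}\,)^2\,\Pb_0(L=n)$.
\item[\rm(ii)] If $\beta<2$, then $\Pb_x(L=n)\sim\Theta(\beta)\,n^{-1}(\log|x|)^{\beta_n}|x|^{-2-\beta_n}$.
\end{itemize}
\end{theo}

Both theorems are deduced from one integral formula, which is established in Section \ref{sub:formula}. We evaluate it at the origin in Section \ref{sub:proof1}, and at a distant point in Section \ref{sub:proof2}.

\subsection{An integral formula}\label{sub:formula}

\noindent\textbf{A family of profiles.} Let $B>K_1$ be a large constant. By \eqref{eq:lambdaomega}, we may assume the following along each of the lines $\Im\omega=\pm(B+\pi)$. We have $|\lambda(\omega)|<\pi$ and $\pm\Im\lambda(\omega)>0$, and $\Re(-1/\lambda(\omega))$ increases strictly from $-\infty$ to $+\infty$ with $\Re\omega$.

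We interpolate between the two lines. Let $M$ be as in Proposition \ref{prop:ode}. Let $\chi$ be a translate of a fixed smooth function, equal to $1$ on $(-\infty,-M-2]$ and to $0$ on $[-M-1,\infty)$. For $b\in[-B,B]$ and $t\in\mathbb R$, set $\theta:=(B+b)/(2B)$ and
\begin{align*}
W_b(t):={}&\chi(t)\big(\theta V_+(t+ib)+(1-\theta)V_-(t+ib)\big)\\
&+(1-\chi(t))\big(\theta V(t+iB+i\pi)+(1-\theta)V(t-iB-i\pi)\big).
\end{align*}
Then $W_{\pm B}(t)=V(t\pm i(B+\pi))$, and every derivative of $W_b(t)$ in $(b,t)$ is bounded. Taking first $B$ and then $M$ large, all the profiles $W_b(\cdot-a)$ with $a\in\mathbb R$ are admissible.

From now on, $u,U,w,J,\mu$ and $\lambda$ refer to the profile $W_b(\cdot-a)$. They are smooth functions of $(a,b)$. For $b=\pm B$, they are the quantities associated with $\omega=-a\pm i(B+\pi)$. We introduce
\[
Z_b:=\partial_bW_b-iW_b',\qquad\mathcal D_b:=W_b''-2W_b'+W_b^2,
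\]
and we note that, for $t\leq-M-2$,
\begin{equation}\label{eq:left}
Z_b(t)=\frac{\Delta(t+ib)}{2B},\qquad\mathcal D_b(t)=-\theta(1-\theta)\,\Delta(t+ib)^2.
\end{equation}

Since $\Delta$ is exponentially small, condition \eqref{eq:crit} holds as $a\to\infty$ with $g=V_+(-a+ib)$. By Lemma \ref{lem:exp}, uniformly in $b$,
\begin{equation}\label{eq:lambdaab}
\frac{2\kappa}\lambda=\varrho-ib+o(1),\qquad\text{where }\varrho=\varrho(a):=a+\log a+c_0.
\end{equation}
In particular $\Re\lambda=2\kappa/\varrho+o(\varrho^{-2})$. We fix a large $a_0$ such that
\begin{equation}\label{eq:Relambda}
\Re\lambda\geq\frac{2\kappa}{\varrho+1}>0\qquad\text{for }a\geq a_0,\ |b|\leq B.
\end{equation}
The symbol $\iint$ stands for $\int_{a_0}^\infty\dd a\int_{-B}^B\dd b$.

\begin{prop}\label{prop:formula}
Uniformly in $x\in\Z^4$, we have for $n\geq1$,
\[
\Pb_x(L=n)=\frac1{2\pi i}\iint e^{-n\lambda}\big(\partial_au(x)\,\partial_b\lambda-\partial_bu(x)\,\partial_a\lambda\big)+O(e^{-cn}).
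\]
\end{prop}
\begin{proof}
By Cauchy's formula and Lemma \ref{lem:circle},
\[
\Pb_x(L=n)=\frac1{2\pi i}\int\big(\phi_x(e^\ell)-1\big)e^{-n\ell}\,\dd\ell,
\]
along any path from $-i\pi$ to $i\pi$ which stays in $\{\Re\ell\leq0\}$ and avoids $2\pi i\Z$.

Let $\omega_\pm$ be the point of the line $\Im\omega=\pm(B+\pi)$ where $\Re\lambda(\omega)=0$. Let $\gamma$ be the path which goes from $\omega_-$ to the right along the lower line, crosses the real axis vertically at a large abscissa, and returns to $\omega_+$ along the upper line. Then $\Re\lambda(\omega)<0$ on $\gamma$, except at its endpoints. By analytic continuation, \eqref{eq:identomega} holds in a neighbourhood of $\gamma$ which does not depend on $x$.

We integrate along $\lambda(\gamma)$, completed by the segments $[-i\pi,\lambda(\omega_-)]$ and $[\lambda(\omega_+),i\pi]$. These segments correspond to one arc of the unit circle, which avoids $1$. Extend $\gamma$ slightly to the left, up to points $\omega'_\pm$. By Lemma \ref{lem:circle}, the arc can then be pushed outside the unit circle, where it contributes $O(e^{-cn})$. What remains is the integral along the extended path of the holomorphic form
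\[
u_\omega(x)\,e^{-n\lambda(\omega)}\lambda'(\omega)\,\dd\omega.
\]

For fixed $n$, this form is $O(|\omega|^{-2})|\dd\omega|$ at infinity, by \eqref{eq:lambdaomega}. Apply Cauchy's theorem outside the half-strip delimited by $\gamma$ and the two lines. It allows us to replace the path by two half-lines, one from $\omega'_-$ to $-\infty-i(B+\pi)$ and one from $-\infty+i(B+\pi)$ to $\omega'_+$. On these half-lines $\Re\lambda>0$, so their parts with $\Re\omega\geq-a_0$ contribute $O(e^{-cn})$.

We are left with the integral of the form $u(x)e^{-n\lambda}\dd\lambda$ along the two horizontal sides of $[a_0,\infty)\times[-B,B]$, positively oriented. We apply Stokes' formula to $[a_0,A]\times[-B,B]$. The side $a=a_0$ contributes $O(e^{-cn})$ by \eqref{eq:Relambda}. The contribution of the side $a=A$ vanishes as $A\to\infty$, because $u(x)\to0$ and $\partial_b\lambda$ is bounded. The exterior derivative of the form is $e^{-n\lambda}\dd u(x)\wedge\dd\lambda$, which gives the result. The estimates below show that the double integral converges absolutely.
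\end{proof}

We shall evaluate the formula with the following lemma. Set $\varrho_n:=\sqrt{\kappa n}$.

\begin{lem}\label{lem:laplace}
Let $k_n(a,b)$ be measurable functions with $|k_n|\leq C(1+a^2/n)$. Suppose that $k_n$ converges to a constant $k$, uniformly on $\{|a-\varrho_n|\leq\varrho_n^{2/3},\ |b|\leq B\}$. Then
\[
\iint k_n\,e^{-2(a-ib)-n\lambda}=(k+o(1))\,B\sqrt{2\pi}\,e^{2c_0}\varrho_n^{5/2}e^{-4\varrho_n}.
\]
\end{lem}
\begin{proof}
In the window $|a-\varrho_n|\leq\varrho_n^{2/3}$, the estimate \eqref{eq:lambdaab} gives
\[
n\lambda=\frac{2\varrho_n^2}\varrho+2ib+o(1),\qquad e^{-2a}\dd a=(1+o(1))\,e^{2c_0}\varrho_n^2\,e^{-2\varrho}\dd\varrho.
\]
The two phases $e^{\pm2ib}$ cancel. Moreover,
\[
2\varrho+\frac{2\varrho_n^2}\varrho=4\varrho_n+\frac{2(\varrho-\varrho_n)^2}\varrho.
\]
The integral over $b$ therefore gives a factor $2B$, and the Gaussian integral over $\varrho$ a factor $\sqrt{\pi\varrho_n/2}$. Outside the window, use \eqref{eq:Relambda} and the last identity with $\varrho+1$ in place of $\varrho$. The contribution is then $O(\exp(-4\varrho_n-c\varrho_n^{1/3}))$.
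\end{proof}

\subsection{Starting from the origin}\label{sub:proof1}

The main step is the computation of a Jacobian, which is exponentially smaller than the bounds available for its two terms.

\begin{prop}\label{prop:wronskian}
As $a\to\infty$, uniformly in $b\in[-B,B]$,
\[
\partial_au(0)\,\partial_b\mu-\partial_bu(0)\,\partial_a\mu=\Big(\frac{\kappa S}{\sigma^2B}+o(1)\Big)e^{-2(a-ib)}.
\]
\end{prop}

Let us first explain why this implies the theorem.

\begin{proof}[Proof of Theorem \ref{theo:origin}]
Since $\lambda=\Lambda(u(0),\mu)$, we have $\dd u(0)\wedge\dd\lambda=\partial_\mu\Lambda\cdot\dd u(0)\wedge\dd\mu$. The factor $\partial_\mu\Lambda$ is bounded and tends to $1$ as $a\to\infty$. Propositions \ref{prop:formula} and \ref{prop:wronskian} and Lemma \ref{lem:laplace} give
\begin{equation}\label{eq:final}
\Pb_0(L=n)=\Big(\frac{\kappa S\,e^{2c_0}}{i\sqrt{2\pi}\,\sigma^2}+o(1)\Big)\varrho_n^{5/2}e^{-4\varrho_n}.
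\end{equation}
The constant is nonzero and is a limit of non-negative numbers. Hence it is positive, and $S/i=|S|$. The estimate on $\Pb_0(L\geq n)$ follows by summation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wronskian}]
Let $\partial$ stand for $\partial_a$ or $\partial_b$. Differentiating \eqref{eq:EJ} gives
\[
\big(I-P-\Psi'(u)\big)\partial u=\partial J+\partial\mu\,\one.
\]
By \eqref{eq:bounds}, the functions $\partial u$ are $O(\br x^{-2})$. Multiply the equation for $\partial_au$ by $\partial_bu$, subtract the same expression with $a$ and $b$ exchanged, and sum over $|x|\leq r$. As $P$ is symmetric with finite range, the left-hand side reduces to $O(r^3)$ boundary terms, each of size $O(r^{-4})$. Letting $r\to\infty$, we obtain
\begin{equation}\label{eq:greenid}
\partial_au(0)\,\partial_b\mu-\partial_bu(0)\,\partial_a\mu=\sum_x\big(\partial_bu(x)\,\partial_aJ(x)-\partial_au(x)\,\partial_bJ(x)\big).
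\end{equation}

By \eqref{eq:Deltader} and \eqref{eq:left}, the functions $\mathcal D_b'(t)$ and $\partial_b\mathcal D_b(t)$ are $O(\min(1,e^{3t}))$. Therefore
\[
|\partial J(x)|\leq C\br x^{-4}\min\big(1,(e^{-a}\br x)^3\big).
\]
Since $\|\partial w\|_{2+\delta}\leq C$, replacing $u$ by $U$ in the sum \eqref{eq:greenid} makes an error $O(e^{-(2+\delta)a})$. The resulting sum is
\[
\frac1{2\sigma^4}\sum_x\br x^{-6}\,\Xi_b(\log\br x-a),\qquad\text{where }\Xi_b:=\partial_bW_b\,\mathcal D_b'-W_b'\,\partial_b\mathcal D_b.
\]
The function $(b,t)\mapsto\Xi_b(t)$ is continuous and is $O(\min(1,e^{3t}))$. We thus have a Riemann sum of mesh $e^{-a}$ for a function dominated by $C\min(|x|^{-3},|x|^{-6})$. Uniformly in $b$, it equals
\[
\frac{\kappa}{2\sigma^2}\,e^{-2a}\Big(\int_{\mathbb R}\dd t\,e^{-2t}\,\Xi_b(t)+o(1)\Big).
\]

To compute the integral, set
\[
Y_b:=W_b'\,\partial_bW_b'-W_b''\,\partial_bW_b=W_b'Z_b'-W_b''Z_b.
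\]
The definition of $\mathcal D_b$ gives $\Xi_b=2Y_b-Y_b'$. As $Y_b$ is bounded, the integral is the limit of $e^{-2t}Y_b(t)$ as $t\to-\infty$. In this limit $W_b'\sim2/t^2$ and $W_b''=O(|t|^{-3})$. By \eqref{eq:Deltader} and \eqref{eq:left}, we also have $Z_b=O(t^2e^{2t})$ and $Z_b'\sim(S/B)\,t^2e^{2(t+ib)}$. The integral is therefore $2Se^{2ib}/B$, and the proposition follows.
\end{proof}

\subsection{Starting from a distant point}\label{sub:proof2}

Far from the origin, the lattice correction $w$ is negligible and the two-form can be read directly from the profile.

\begin{proof}[Proof of Theorem \ref{theo:far}]
Set $\xi:=\log|x|$, so that $\xi/\varrho_n\to\sqrt{2/\beta}$. In case (i) we choose $\delta\leq1/4$ with $2\delta<\sqrt{2/\beta}$. In case (ii) we take $\delta=1/4$.

The operator $\bar\partial:=\partial_b+i\partial_a$ maps the profile $W_b(\cdot-a)$ to $Z_b(\cdot-a)$. By \eqref{eq:Deltader} and \eqref{eq:left}, for $0\leq j\leq4$ and $t\in\mathbb R$,
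\begin{equation}\label{eq:Zbound}
|Z_b^{(j)}(t)|\leq C\min\big(1,(1+t^2)e^{2t}\big).
\end{equation}
Hence $[Z_b(\cdot-a)]_{2-2\delta}\leq Ce^{-(2-2\delta)a}$. By \eqref{eq:bounds}, the same bound holds for $\|\bar\partial w\|_2$ and $|\bar\partial\lambda|$. It follows that
\begin{align*}
\partial_au(x)\,\partial_b\lambda-\partial_bu(x)\,\partial_a\lambda&=\partial_au(x)\,\bar\partial\lambda-\bar\partial u(x)\,\partial_a\lambda\\
&=-\frac{Z_b(\xi-a)}{\sigma^2|x|^2}\,\partial_a\lambda+O\big(|x|^{-2}e^{-(2-2\delta)a}\big).
\end{align*}
Insert this in Proposition \ref{prop:formula}. We integrate the main term by parts in $a$, using $-e^{-n\lambda}\partial_a\lambda=n^{-1}\partial_ae^{-n\lambda}$, and we bound the error term with \eqref{eq:Relambda}. This gives
\begin{equation}\label{eq:farformula}
\Pb_x(L=n)=\frac1{2\pi i\,n\sigma^2|x|^2}\iint e^{-n\lambda}Z_b'(\xi-a)+O\Big(|x|^{-2}e^{-(4\sqrt{1-\delta}+o(1))\varrho_n}\Big).
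\end{equation}
The error term is negligible in both cases. In case (i), this is because $2\sqrt{2/\beta}+4\sqrt{1-\delta}>4$. In case (ii), it is because $|x|^{-\beta_n}=e^{-(\sqrt{2\beta}+o(1))\varrho_n}$ and $\sqrt{2\beta}<2<4\sqrt{1-\delta}$.

\smallskip
\noindent\textit{Proof of {\rm(i)}.} Define $k_n$ by
\[
Z_b'(\xi-a)=\frac{S\kappa n}B\,|x|^2e^{-2(a-ib)}\,k_n(a,b).
\]
By \eqref{eq:Zbound}, we have $|k_n|\leq C(1+a^2/n)$. In the window of Lemma \ref{lem:laplace}, $a-\xi$ tends to infinity. So \eqref{eq:Deltader} and \eqref{eq:left} give $k_n=(1+o(1))(a-\xi)^2/(\kappa n)$, which converges to $(1-\sqrt{2/\beta}\,)^2$. We conclude by applying Lemma \ref{lem:laplace} to \eqref{eq:farformula} and comparing with \eqref{eq:final}.

\smallskip
\noindent\textit{Proof of {\rm(ii)}.} Set $t:=\xi-a$. For bounded $t$, the estimate \eqref{eq:lambdaab} gives
\[
n\lambda=\frac{2\kappa n}{\varrho(\xi)}+\beta(t+ib)+o(1),\qquad\frac{2\kappa n}{\varrho(\xi)}=\beta_n(\xi-\log\xi-c_0)+o(1).
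\]
The function $a\mapsto2\kappa n/(\varrho(a)+1)$ is convex, so it lies above its tangent at $\xi$. With \eqref{eq:Relambda}, this shows that for all $a\geq a_0$,
\[
n\Re\lambda\geq\frac{2\kappa n}{\varrho(\xi)}+\beta_n't-C,\qquad\text{where }\beta_n'\to\beta.
\]
Since $0<\beta<2$, the bound \eqref{eq:Zbound} allows us to use dominated convergence in \eqref{eq:farformula}. We obtain
\begin{equation}\label{eq:Thetalimit}
\Pb_x(L=n)=(\Theta(\beta)+o(1))\,n^{-1}\xi^{\beta_n}|x|^{-2-\beta_n},
\end{equation}
where
\[
\Theta(\beta):=\frac{e^{\beta c_0}}{2\pi i\sigma^2}\int_{\mathbb R}\dd t\int_{-B}^B\dd b\ e^{-\beta(t+ib)}Z_b'(t).
\]
As the sequence $(x_n)$ is arbitrary, \eqref{eq:Thetalimit} holds locally uniformly in $\beta\in(0,2)$. The function $\Theta$ is analytic on $(0,2)$, and is non-negative by \eqref{eq:Thetalimit}. By \eqref{eq:Deltader} and \eqref{eq:left}, the double integral is equivalent to $4S(2-\beta)^{-3}$ as $\beta\uparrow2$. So $\Theta$ is not identically zero, and its zeros are isolated.

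It remains to exclude zeros. Write $p_k(y):=\Pb_y(L=k)$. For $y\neq0$, we have $\phi_y=f(\sum_zP(y,z)\phi_z)$. Expand $f$ at the point $Pp_0(y)$. All the terms are power series with non-negative coefficients, so that, at every $y\neq0$,
\[
p_n\geq f'(Pp_0)\,Pp_n+\frac12f''(Pp_0)\sum_{k=1}^{n-1}Pp_k\,Pp_{n-k}.
\]
Since $1-p_0\leq G$, we have $f'(Pp_0(y))\geq1-C|y|^{-2}$ and $f''(Pp_0(y))\geq\sigma^2/2$ for large $|y|$. With probability at least $1/2$, the walk started at $x$ stays in $\{|x|/2\leq|y|\leq2|x|\}$ during its first $\lfloor c|x|^2\rfloor$ steps. Iterating the inequality this many times, we get
\[
p_n(x)\geq c|x|^2\sum_{k=1}^{n-1}\underline p_k\,\underline p_{n-k},\qquad\text{where }\underline p_k:=\min_{|x|/3\leq|y|\leq3|x|}p_k(y).
\]
Choose a compact interval $I\subset(0,\beta)$ of positive length on which $\Theta(\cdot)$ and $\Theta(\beta-\cdot)$ do not vanish. There are at least $c\xi^2$ integers $k$ such that $2\kappa k/\xi^2\in I$. For each of them, the locally uniform version of \eqref{eq:Thetalimit} gives
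\[
\underline p_k\,\underline p_{n-k}\geq c\,\xi^{\beta_n-4}|x|^{-4-\beta_n}.
\]
Here we used that changing $\xi$ by a bounded amount changes the right-hand side of \eqref{eq:Thetalimit} by a bounded factor. Hence $p_n(x)\geq c\,\xi^{\beta_n-2}|x|^{-2-\beta_n}$. As $n$ is of order $\xi^2$, comparison with \eqref{eq:Thetalimit} shows that $\Theta(\beta)>0$.
\end{proof}

\end{document}
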